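# Convolutional codes with optimal column distances: shorter codes, and rates tending to one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieb and Schaller constructed $q$-ary $(n,k,\delta)$ convolutional codes with optimal column distances for $n=q^\delta(q^k-1)/(q-1)$, and asked for optimal codes of large rate. We prove a theorem that contains theirs and, under a parity condition and for $\delta\ge 3k$, shortens the length by a factor between $q^k$ and $q^{2k-1}$. We then construct optimal codes of rate tending to one over every finite field. For binary codes of rate $(n-1)/n$ we determine all optimal column distances whenever $n(n-1)>2^\delta$. The answer is governed by generalized Fibonacci numbers.

## 1. Introduction

Let $\mathbb F=\mathbb F_q$ and $[k]=(q^k-1)/(q-1)$. An $(n,k,\delta)$ *code* is the $\mathbb F[z]$-row span of a matrix $G=\sum G_iz^i\in\mathbb F[z]^{k\times n}$ whose $k\times k$ minors have maximum degree $\delta$. As in [7], all codes are delay-free: $G_0$ has rank $k$. A code is *non-catastrophic* if $G$ is left prime, that is, $G(\alpha)$ has full row rank for all $\alpha\in\overline{\mathbb F}$. The column distances are
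$$d_j=\min\{\operatorname{wt}(v_0,\dots,v_j): v=uG,\ u_0\ne0\}.$$

A code is *optimal* if its *profile* $(d_0,d_1,\dots)$ is lexicographically largest among all $(n,k,\delta)$ codes over $\mathbb F$. This is the definition of [7]. It concerns the whole infinite sequence, and catastrophic competitors are allowed.

### Previous results

Abreu, Lieb and Rosenthal [1] constructed optimal binary codes for $n$ a multiple of $2^\delta(2^k-1)$. They also treated binary codes with $k=1$ and small $\delta$.

Lieb and Schaller [7] proved the most general result we know for an arbitrary fixed field. Using MacDonald codes, they constructed optimal codes of length $q^\delta[k]$ and its multiples. They proved uniqueness at length $q^\delta[k]$ when $k\mid\delta$, and they posed the construction of optimal codes of large rate as an open problem.

Other exact results come from computer searches at small lengths (see [5, 9]) and from maximum distance profile codes, which in general need large fields [3]. Zhu and Chen [12] obtain nearly maximal profiles over constant alphabets in the wider class of trellis codes.

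### New results

Put
$$Q=q^k,\qquad \mu=\lfloor\delta/k\rfloor,\qquad \theta=1-\frac1q,\qquad P_j=\theta n\Big(j+\frac{Q}{Q-1}\Big).$$
Let $G_{[j]}$ be the matrix obtained by stacking $G_0,\dots,G_j$. We call $G$ *$j$-uniform of index $\lambda$* if the columns of $G_{[j]}$ consist of exactly $\lambda$ representatives of each projective point $(x_0,\dots,x_j)\in(\mathbb F^k)^{j+1}$ with $x_0\neq0$. Thus $G_{[j]}$ is a $\lambda$-fold MacDonald matrix, up to permuting and scaling columns.

**Theorem 1.** *Let $q,k,\delta$ be arbitrary.*

*(a) If $n$ is a multiple of $[k]Q^\mu$, the optimal profile is $d_j=P_{\min(j,\mu)}$. A code is optimal if and only if its generator matrix is $\mu$-uniform.*

*(b) Suppose that $\mu\ge3$ and that $k(\mu-1)$ is even. Let $n=\lambda[k]Q^{\mu-1}$, where $\lambda\ge1$, $\lambda\equiv\pm1\pmod Q$ and $n\ne4$. With $R=Q^{(\mu-1)/2}$, the optimal profile is*
$$d_j=\begin{cases}P_j,&j<\mu,\\ P_\mu-R/q,&j=\mu,\\ P_\mu+(Q-1)R/q,&j>\mu.\end{cases}$$

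*In both cases an explicit non-catastrophic code attains the optimal profile.*

Part (a) contains the construction theorem and the uniqueness theorem of [7]. Part (b) is the substantial extension. For $\lambda=1$ it multiplies the rate of [7] by $q^{k+(\delta\bmod k)}$, with the same $q,k,\delta$.

| $(q,k,\delta)$ | length in [7] | length here | optimal profile at the new length |
|---|---|---|---|
| $(2,1,5)$ | 32 | 16 | 16, 24, 32, 40, 48, 54, 58, 58, … |
| $(3,1,3)$ | 27 | 9 | 9, 15, 21, 26, 29, 29, … |
| $(2,2,7)$ | 384 | 48 | 32, 56, 80, 102, 110, 110, … |
| $(2,4,15)$ | 491520 | 3840 | 2048, 3968, 5888, 7800, 7928, 7928, … |

For high rates, put
$$r=n-k,\qquad T=q^r,\qquad N_a=[r]T^a.$$
For $t\ge1$, let $f_t(m)$ count the words of length $m$ over an alphabet of size $T$ that have no $t$ consecutive zeros. Then
$$f_t(m)=T^m\quad(m<t),\qquad f_t(m)=(T-1)\sum_{i=1}^t f_t(m-i)\quad(m\ge t).\tag{1}$$

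**Theorem 2.** *Let $q=2$, $r,a\ge1$ and $N_a/2<n\le N_a$. Let $t\in\{1,\dots,a+1\}$ be least with $n\le[r]f_t(a)$. The optimal profile of $(n,n-r,\delta)$ codes is as follows.*

*(a) If $\delta<ra$, then $d_j=2$ for all $j$.*

*(b) If $\delta=ra$, then $d_j=2$ for $j<a$ and $d_j=3$ for $j\ge a$.*

*(c) If $\delta>ra$, then $d_j=2$ for $j<a$, $d_j=3$ for $a\le j<a+t$, and $d_j\ge4$ for $j\ge a+t$. Moreover, $d_j=4$ for all $j\ge a+t$ if $\binom n2\ge2^{r+\delta}$, or if $r=1$ and $n(n-1)>2^\delta$.*

*Explicit non-catastrophic codes attain the stated values.*

For $r=1$, every $n\ge2$ satisfies the hypothesis, with $a=\lceil\log_2n\rceil$. So the binary $(n,n-1,\delta)$ problem is completely solved when $n(n-1)>2^\delta$. For example, for $7\le\delta\le10$:

| $n$ | 33–44 | 45–56 | 57–61 | 62–63 | 64 |
|---|---|---|---|---|---|
| first $j$ with $d_j=3$ | 6 | 6 | 6 | 6 | 6 |
| first $j$ with $d_j=4$ | 9 | 10 | 11 | 12 | 13 |

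High-rate codes of free distance 3 or 4 are classical. In particular, the code in (b) for $r=1$ and $n=2^a$ is the Wyner–Ash code [11]. The main new content of Theorem 2 is the exact index $a+t$.

**Theorem 3.** *Let $q\ge3$, $r\ge2$, $a\ge1$, $n=N_a$ and $m=r(a+1)$. If $ra+\lceil m/2\rceil<\delta<ra+m$, the optimal profile of $(n,n-r,\delta)$ codes is*
$$d_j=2\quad(j<a),\qquad d_j=3\quad(a\le j\le2a),\qquad d_j=4\quad(j>2a).$$
*An explicit non-catastrophic code attains it.*

Letting $a\to\infty$ in Theorems 2 and 3 gives optimal codes of rate tending to one over every fixed field.

### Standard facts

We use the following facts about minimal bases [2, 5].

**(F1)** Every code has a generator matrix whose row degrees sum to $\delta$. In particular, it has a word $v$ with $v_0\ne0$ and $\deg v\le\mu$. If the leading coefficient vectors of the rows of a generator matrix are independent, then its row degrees sum to the degree of the code.

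**(F2)** For an $(n,n-r,\delta)$ code there is a left prime $H\in\mathbb F[z]^{r\times n}$ with $HG^\top=0$ whose row degrees sum to at most $\delta$. Conversely, the kernel of a left prime $H$ is a non-catastrophic code, and its degree is the maximum degree of the $r\times r$ minors of $H$.

## 2. Two bounds for low rates

Fix a nontrivial additive character $\chi$ of $\mathbb F$. Let $c_1,\dots,c_n$ be the columns of $G_{[j]}$. For $x,\xi\in(\mathbb F^k)^{j+1}$ define
$$K_j(x)=\#\{(i,s):s\in\mathbb F^*,\ sc_i=x\},\qquad \widehat K_j(\xi)=\sum_xK_j(x)\chi(\xi\cdot x).$$
Summing over $s$ gives
$$w(\xi):=\operatorname{wt}(\xi G_{[j]})=\theta n-\widehat K_j(\xi)/q.\tag{2}$$
The block $v_j$ of $uG$ corresponds to $\xi=(\xi_0,\dots,\xi_j)=(u_j,\dots,u_0)$.

The matrix $G$ is $j$-uniform of index $\lambda$ exactly when $K_j=\lambda\mathbf 1_{x_0\ne0}$. In that case $n=\lambda[k]Q^j$ and
$$\widehat K_j(\xi)=\lambda\big(Q^{j+1}\mathbf 1_{\xi=0}-Q^j\mathbf 1_{\xi_1=\dots=\xi_j=0}\big).$$
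By (2) and Fourier inversion, $j$-uniformity is therefore equivalent to the following condition on all $\xi\ne0$:
$$w(\xi)=\begin{cases}P_0,&\xi_1=\dots=\xi_j=0,\\ \theta n,&\text{otherwise.}\end{cases}\tag{3}$$

The first lemma refines the Plotkin argument of [7].

**Lemma 4.** *Every code satisfies $d_j\le P_j$, with equality if and only if $G$ is $j$-uniform. In that case $\operatorname{wt}(v_0,\dots,v_i)=P_i$ for all $i\le j$ and all words with $v_0\ne0$.*

*Proof.* Choose $u_0\neq0$ and $u_1,\dots,u_j$ independently and uniformly. Consider a column of $G$ whose lowest nonzero coefficient has degree $\nu$. The corresponding entry of $v_i$ is nonzero with probability $0$ for $i<\nu$, with probability $\theta Q/(Q-1)$ for $i=\nu$, and with probability $\theta$ for $i>\nu$. Hence the mean of $\operatorname{wt}(v_0,\dots,v_j)$ is at most $P_j$, with equality only if $G_0$ has no zero column. This proves the bound.

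Suppose $d_j=P_j$. Then $G_0$ has no zero column, and every choice of $u$ gives weight exactly $P_j$. Conditional on $u_0,\dots,u_i$, each later block has mean weight $\theta n$. Therefore
$$\operatorname{wt}(v_0,\dots,v_i)=P_j-(j-i)\theta n=P_i.$$
Every nonzero $\xi$ has the form $(u_i,\dots,u_0,0,\dots,0)$ with $u_0\ne0$, so (3) holds.

Conversely, (3) gives $\operatorname{wt}(v_0,\dots,v_i)=P_i$ for all $i\le j$ whenever $u_0\neq 0$. ∎

The next lemma adapts the second-moment bound on covering radii of Helleseth, Kløve and Mykkeltveit [4] and its $q$-ary form due to Leducq [6].

**Lemma 5.** *Let $G$ be $a$-uniform of index $\lambda$. Let $\ell\in\{0,\dots,Q-1\}$ be the residue of $\lambda$ modulo $Q$, and put $\Delta=P_{a+1}-d_{a+1}$. Then*
$$\Delta\ge\frac1q\sqrt{\frac{Q^a\,\ell(Q-\ell)}{Q-1}}.$$
*Moreover, every word with $v_0\ne0$ satisfies $\operatorname{wt}(v_0,\dots,v_{a+1})\le P_{a+1}+(Q-1)\Delta$.*

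*Proof.* Write $K=K_{a+1}$ and $E=q\Delta\ge0$. By Lemma 4 and (2), the weights in question are the numbers $P_{a+1}-\widehat K(\xi)/q$ with $\xi_{a+1}\ne0$. So $\widehat K(\xi)\le E$ for these $\xi$.

Since $K$ vanishes when $x_0=0$, the sum of $\widehat K$ over the $Q$ values of $\xi_0$ is zero when the other coordinates are fixed. Thus
$$-(Q-1)E\le\widehat K(\xi)\le E\qquad(\xi_{a+1}\ne0).$$
This proves the last assertion. Averaging $(E-\widehat K)((Q-1)E+\widehat K)\ge0$ shows that the mean of $\widehat K^2$ over these $\xi$ is at most $(Q-1)E^2$.

On the other hand, Parseval's identity for $K_{a+1}$ and for $K_a$ gives
$$\sum_{\xi_{a+1}\ne0}\widehat K(\xi)^2=Q^{a+1}\sum_{\substack{x\in(\mathbb F^k)^{a+1}\\x_0\ne0}}\Big(Q\sum_{y\in\mathbb F^k}K(x,y)^2-\lambda^2\Big).$$
For each such $x$, the $Q$ integers $K(x,y)$ sum to $\lambda$. Their sum of squares is least when they differ by at most one, so each bracket is at least $\ell(Q-\ell)$. There are $(Q-1)Q^a$ brackets and $(Q-1)Q^{a+1}$ vectors $\xi$. The mean of $\widehat K^2$ is therefore at least $Q^a\ell(Q-\ell)$. ∎

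## 3. Proof of Theorem 1

We first show how to obtain the exact degree.

**Lemma 6.** *Let $\mu\ge1$, and let $G=\sum_{i\le\mu}G_iz^i$ be such that $G_{[\mu]}$ has full row rank. For $0\le e<k$ there is a non-catastrophic $(n,k,k\mu+e)$ code with the same $d_0,\dots,d_{\mu+1}$ as $G$.*

*Proof.* Put $D=\operatorname{diag}(I_e,0)$ and $G'=G+z^{\mu+1}DG_0$. The leading coefficient vectors of the rows of $G'$ are distinct rows of $G_{[\mu]}$. By (F1) the degree is $k\mu+e$.

If $uG'(\alpha)=0$ over $\overline{\mathbb F}$, independence of the rows of $G_{[\mu]}$ gives $\alpha u=0$ and $u(I+\alpha^{\mu+1}D)=0$. Hence $u=0$, and $G'$ is left prime.

Finally, $G'\equiv(I+z^{\mu+1}D)G\pmod{z^{\mu+2}}$, so the two codes agree modulo $z^{\mu+2}$. ∎

### Part (a)

If $\mu\ge1$, take a $\mu$-uniform $G$ of length $n$ with $G_i=0$ for $i>\mu$. By (3), $G_{[\mu]}$ has full row rank, so Lemma 6 applies.

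If $\mu=0$, take a $0$-uniform constant matrix containing $I_k$. When $\delta>0$ we have $k\ge2$ and $n>k$, and we add $z^\delta$ to one entry outside $I_k$.

In both cases we obtain a non-catastrophic $(n,k,\delta)$ code with $d_j=P_j$ for $j\le\mu$. By Lemma 4, every optimal code is then $\mu$-uniform. Conversely, in any $\mu$-uniform $(n,k,\delta)$ code the word supplied by (F1) has total weight $P_\mu$. All such codes therefore have the profile $P_{\min(j,\mu)}$. ∎

### Part (b): upper bound

Put $a=\mu-1$. Consider an $(n,k,\delta)$ code whose profile is lexicographically at least the stated one. By Lemma 4 it has $d_j=P_j$ for $j\le a$, and it is $a$-uniform of index $\lambda$.

Since $\ell(Q-\ell)=Q-1$, Lemma 5 gives $d_\mu\le P_\mu-R/q$, so equality holds. By the last assertion of Lemma 5, the word supplied by (F1) has total weight at most $P_\mu+(Q-1)R/q$. This bounds every $d_j$, so the profile equals the stated one.

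It remains to construct a code with the stated $d_0,\dots,d_{\mu+1}$.

### Part (b): construction

For $k=\lambda=1$, the last row of our matrix is an elliptic quadratic form. Such forms are known to be at maximal distance from the first-order Reed–Muller code [8, 6]. We need a vector-valued, homogeneous version.

Write $\lambda=\sigma Q+\varepsilon$ with $\varepsilon=\pm1$. Since $ka$ is even and $a\ge2$, the field $L=\mathbb F_R$ has degree $ka/2\ge k$ over $\mathbb F$. Let $\operatorname{Tr}:L\to\mathbb F$ be the trace. Choose an injective $\mathbb F$-linear map $\iota:\mathbb F^k\to L$, and define $\pi:L\to\mathbb F^k$ by
$$u\cdot\pi(y)=\operatorname{Tr}(\iota(u)y)\qquad(u\in\mathbb F^k).$$

Identify $(\mathbb F^k)^a$ with $L^2$ as $\mathbb F$-spaces. Define a quadratic form $B:L^2\to L$ as follows:

- if $\varepsilon=1$, $B$ is the norm form of $\mathbb F_{R^2}/L$;
- if $\varepsilon=-1$, $B(x',x'')=x'x''$.

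In every characteristic the polar form $b(x,y)=B(x+y)-B(x)-B(y)$ is nondegenerate. For $\beta\in L^*$,
$$\sum_{x\in L^2}\chi(\operatorname{Tr}(\beta B(x)))=-\varepsilon R.\tag{4}$$
Indeed, the norm takes each nonzero value $R+1$ times, giving $1-(R+1)$. For the product form only $x'=0$ contributes, giving $R$.

For $x_0\in\mathbb F^k\setminus\{0\}$ and $x\in L^2$, put
$$\varphi(x_0,x)=\pi\big(B(x)/\iota(x_0)\big).$$
Let $\Gamma\subset(\mathbb F^k)^{\mu+1}$ be the set of all $(x_0,x,\varphi(x_0,x))$, and put
$$K=\sigma\mathbf 1_{x_0\ne0}+\varepsilon\mathbf 1_\Gamma.$$
The function $K$ is nonnegative, since $\sigma\ge1$ when $\varepsilon=-1$. It is invariant under $\mathbb F^*$, since $\varphi$ is homogeneous of degree one.

Form $G_{[\mu]}$ by taking $K(c)$ copies of one representative $c$ of each projective point, and let $G_i=0$ for $i>\mu$. Then $K_\mu=K$. Summing over the last block shows that $G$ is $a$-uniform of index $\lambda$. In particular, it has length $n$.

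### Part (b): the weights

Let $\xi_\mu\ne0$. The middle blocks $(\xi_1,\dots,\xi_a)$ define the functional $x\mapsto\operatorname{Tr}b(x,\eta)$ for a unique $\eta\in L^2$. For fixed $x_0\neq0$ put $\beta=\iota(\xi_\mu)/\iota(x_0)$. Then $\xi_\mu\cdot\varphi(x_0,x)=\operatorname{Tr}(\beta B(x))$, and
$$\beta B(x)+b(x,\eta)=\beta B(x+\eta/\beta)-B(\eta)/\beta.$$
Also $\operatorname{Tr}(B(\eta)/\beta)=x_0\cdot\varphi(\xi_\mu,\eta)$, which is linear in $x_0$.

The term $\sigma\mathbf 1_{x_0\ne0}$ has zero transform at $\xi$, so (4) gives
$$\widehat K(\xi)=-R\sum_{x_0\ne0}\chi\big(x_0\cdot(\xi_0-\varphi(\xi_\mu,\eta))\big).$$
By (2),
$$w(\xi)=\begin{cases}\theta n+(Q-1)R/q,&\xi_0=\varphi(\xi_\mu,\eta),\\ \theta n-R/q,&\text{otherwise.}\end{cases}\tag{5}$$
Hence $d_j=P_j$ for $j<\mu$, and $d_\mu=P_\mu-R/q$.

We have $q\theta n=\lambda(Q-1)R^2$ and $R\ge Q$. It follows that
$$\theta n\ge(Q+1)R/q\tag{6}$$
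unless $Q=R=2$ and $\lambda=1$, which is the excluded case $n=4$. By (3), (5) and (6), every $\xi\ne0$ satisfies $w(\xi)\ge QR/q>0$. In particular, $G_{[\mu]}$ has full row rank.

Now let $u_0\ne0$. There are two cases.

- If $u_1=\dots=u_\mu=0$, the first case of (5) applies to $v_\mu$. The first $\mu+1$ blocks have total weight $P_\mu+(Q-1)R/q$. For constant $u$ there are no further nonzero blocks.
- Otherwise $v_{\mu+1}=(u_{\mu+1},\dots,u_1)G_{[\mu]}$ has weight at least $QR/q$. The first $\mu+2$ blocks have total weight at least $P_\mu-R/q+QR/q$.

So $d_{\mu+1}=P_\mu+(Q-1)R/q$. Lemma 6 with $e=\delta-k\mu$ completes the proof. ∎

## 4. Bounds for high rates

Let $H$ be as in (F2), with row degrees $\nu_1,\dots,\nu_r$. Modulo $z^{j+1}$, the code is contained in the kernel of $H$. Both spaces have dimension $k(j+1)$, since $G(0)$ and $H(0)$ have full rank. Hence, even for a catastrophic code, $d_j$ is the least weight of a vector $v$ with $v_0\ne0$ and $Hv^\top\equiv0\pmod{z^{j+1}}$.

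Throughout this section assume $d_0\ge2$, so that every column $h$ of $H$ has $h(0)\ne0$. Scaling columns does not change the profile. We may therefore assume that each column is *normalized*: the first nonzero entry of $h(0)$ is $1$.

A vector $v$ as above has at least two nonzero entries in $v_0$. If it has exactly two, normalization forces them to be opposite. This gives two criteria.

**(C3)** $d_j\ge3$ if and only if the columns are distinct modulo $z^{j+1}$.

**(C4)** Given $d_j\ge3$, we have $d_j\ge4$ if and only if both of the following hold modulo $z^{j+1}$:

1. No three columns are linearly dependent over $\mathbb F$.
2. There is no congruence $h-h'\equiv cz^bh''$ with $h\ne h'$, $c\in\mathbb F^*$ and $1\le b\le j$. Here the column $h''$ may equal $h$ or $h'$.

Counting normalized vectors in (C3), we get
$$d_j\ge3\quad\Longrightarrow\quad n\le[r]\,q^{\sum_l\min(\nu_l,j)}\le[r]\,q^{\min(rj,\delta)}.\tag{7}$$

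**Lemma 7.** *Suppose $n>N_a/2$ and the columns are distinct modulo $z^{a+1}$. Then every vector in $z\mathbb F[z]^r$ is congruent modulo $z^{a+1}$ to a difference of two columns.*

*Proof.* More than $T^a/2$ columns share a constant term. Modulo $z^{a+1}$ they fill more than half of a coset of the group of multiples of $z$, which has order $T^a$. Such a set meets each of its translates by that group. ∎

**Lemma 8.** *Let $A$ be an alphabet of size $T$, let $t\ge1$, and let $S\subseteq A^m$. Suppose that every word of length at most $m-t$ can be extended by $t$ letters to a word that is not a prefix of any member of $S$. Then $|S|\le f_t(m)$.*

*Proof.* Use induction on $m$. The case $m<t$ is trivial.

For $m\ge t$, the hypothesis applied to the empty word gives $w\in A^t$ that is not a prefix of any member of $S$. Classify the members of $S$ by the first position $i\le t$ at which they differ from $w$, and by their letter at that position. There are $T-1$ classes for each $i$. After deleting its common prefix of length $i$, each class satisfies the hypothesis with $m-i$ in place of $m$. Now apply (1). ∎

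**Proposition 9 (Fibonacci bound).** *Let $q$ be arbitrary, $a\ge1$, $t\ge0$ and $n>N_a/2$. If $d_0\ge2$, $d_a\ge3$ and $d_{a+t}\ge4$, then $t\ge1$ and $n\le[r]f_t(a)$.*

*Proof.* Let $p=p_0+\dots+p_iz^i$ be any normalized vector with $0\le i\le a-1$, and put $b=a-i\ge1$. By Lemma 7 there are distinct columns with $h-h'\equiv z^bp\pmod{z^{a+1}}$. Therefore
$$h-h'\equiv z^b\tilde p\pmod{z^{a+t+1}},$$
where $\tilde p$ extends $p$ by $t$ further coefficients. By (C4), no column is congruent to $\tilde p$ modulo $z^{i+t+1}$.

If $t=0$, taking $i=0$ and $p_0$ the constant term of a column gives a contradiction. So $t\ge1$.

Now fix $p_0$, and record the coefficients of $z,\dots,z^a$ of the columns with constant term $p_0$. These are distinct words of length $a$ over $\mathbb F^r$, and we have just shown that they satisfy the hypothesis of Lemma 8. So there are at most $f_t(a)$ of them. Sum over the $[r]$ choices of $p_0$. ∎

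**Lemma 10.** *We have $d_j\le4$ for all $j$ in each of the following cases:*

*(i) $\binom n2(q-1)^2\ge q^{r+\delta}$;*

*(ii) $q=2$, $r=1$ and $n(n-1)>2^\delta$.*

*Proof.* (i) The columns lie in an $\mathbb F$-space of dimension at most $r+\delta$. So two distinct constant vectors of weight at most two have the same image under $H$. Their difference is a nonzero constant kernel vector of weight at most four.

(ii) We may assume that the columns are distinct. Each of the $\binom n2$ sums of two columns has the form $z^bp$ with $b\ge1$, $p(0)=1$ and $\deg p\le\delta-1$. There are only $2^{\delta-1}$ such $p$. Hence two different pairs satisfy $h+h'=z^c(h''+h''')$ for some $c\ge0$. This gives a kernel vector of weight at most four with nonzero constant term. ∎

## 5. Proofs of Theorems 2 and 3

Let $e_1,\dots,e_r$ be the standard basis of $\mathbb F^r$. We define codes as kernels of matrices $H$ and apply (F2), using two observations.

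- If the columns of $H$ generate the module $\mathbb F[z]^r$, then $H$ is left prime.
- Suppose the row degrees of $H$ sum to at most $\delta$, and some $r$ vectors in the $\mathbb F$-span of its columns have a determinant of degree $\delta$. Then, by multilinearity, the maximum degree of the $r\times r$ minors is exactly $\delta$.

In both theorems $n>N_{a-1}$. By (7), every code with $d_0\ge2$ has $d_j=2$ for $j<a$.

### Theorem 2(a)

Here $n>N_a/2\ge[r]2^\delta$. By (7), every code with $d_0\ge2$ has $d_j=2$ for all $j$. The matrix
$$H=\big(I_r\mid(1+z+\dots+z^\delta)e_1\mid e_1\mid\dots\mid e_1\big)$$
defines such a code, and it is non-catastrophic of degree $\delta$. ∎

### The construction for Theorem 2(b) and (c)

Choose any $n$ distinct vectors $x=x_0+x_1z+\dots+x_az^a\in\mathbb F_2[z]^r$ such that $x_0\ne0$ and $(x_1,\dots,x_a)$ has no $t$ consecutive zero vectors. This is possible because $n\le[r]f_t(a)$. The columns of $H$ are
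$$h_x=x+\tau(z)e_1.$$
If $\delta=ra$, take $\tau=0$. If $\delta>ra$, take any $\tau$ with lowest term $z^{a+1}$ and degree $\delta-(r-1)a$.

Differences of columns have degree at most $a$. By Lemma 7, the $\mathbb F_2$-span of the columns therefore contains $z^ie_l$ for $1\le i\le a$ and all $l$. The constant terms take at least $T/2$ nonzero values, so they span $\mathbb F_2^r$. Thus the columns generate $\mathbb F_2[z]^r$.

To get a determinant of degree $\delta$, use $z^ae_2,\dots,z^ae_r$, together with $z^ae_1$ if $\tau=0$ and with any column otherwise. The code is therefore non-catastrophic of degree $\delta$. It has $d_0=2$, and $d_a\ge3$ by (C3).

It follows that every optimal code also has $d_j=2$ for $j<a$ and $d_a\ge3$.

### Theorem 2(c)

We check (C4) for our code at $j=a+t$. A sum of three columns has coefficient $e_1$ at $z^{a+1}$, so condition 1 holds.

Suppose $h+h'\equiv z^bh''\pmod{z^{a+t+1}}$ with $h\neq h'$ and $b\ge1$. The left side is nonzero of degree at most $a$. Hence $b\le a$, and the coefficients of $h''$ vanish in the $t$ consecutive degrees
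$$a+1-b,\ \dots,\ a+t-b.$$
This interval either lies in $[1,a]$ or contains $a+1$. The first alternative contradicts the choice of the vectors $x$, and the second contradicts the choice of $\tau$. Thus $d_{a+t}\ge4$.

By Proposition 9 and the minimality of $t$, every code with $d_0=2$ and $d_a\ge3$ has $d_{a+t-1}=3$. So an optimal code agrees with ours through index $a+t-1$, and therefore has $d_{a+t}\ge4$. Lemma 10 gives the last assertion. ∎

### Theorem 2(b)

Consider a code with $\delta=ra$, $d_0=2$ and $d_a\ge3$. We must show that $d_j\le3$ for all $j$. Since $n>N_a/2$, (7) forces $\nu_1=\dots=\nu_r=a$. So the columns are distinct and have degree at most $a$.

Suppose some $d_j\ge4$. Then there is no identity $h+h'=h''$ or $h+h'=zh''$ among the columns. By Lemma 7, the second exclusion means that no column has degree less than $a$.

For $y\in\mathbb F_2^r\setminus\{0\}$, let $S_y$ be the set of columns with constant term $y$, and let $\rho_y=|S_y|/T^a$. Let $\rho=\rho_x$ be the largest of these numbers. Then
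$$1/2<\rho\le1-1/T,$$
and in particular $T\ge4$.

For $y\notin\{0,x\}$ and $h\in S_y$, the sets $h+S_x$ and $S_{x+y}$ are disjoint. So if $S_y$ and $S_{x+y}$ are both nonempty, then $\rho_y$ and $\rho_{x+y}$ are both at most $1-\rho$. In all cases $\rho_y+\rho_{x+y}\le\max(\rho,2-2\rho)$. Summing over the pairs $\{y,x+y\}$ gives
$$\frac n{T^a}\le\rho+\Big(\frac T2-1\Big)\max(\rho,2-2\rho)=\max\Big(\frac{\rho T}2,\ T-2-(T-3)\rho\Big)\le\frac{T-1}2.$$
This contradicts $n>N_a/2$. ∎

### Theorem 3

**Construction.** Let $X$ be the set of all $N_a$ normalized vectors of degree at most $a$. View them in $\mathbb F^m$, with coordinates $y_1,\dots,y_m$, where $y_1$ is the first entry of the constant term.

Put $s=\lceil m/2\rceil$ and $y_{m+1}=0$. Let $B:\mathbb F^2\to\mathbb F$ be the norm form of $\mathbb F_{q^2}/\mathbb F$, and put
$$\Phi_i=B(y_{2i-1},y_{2i})\qquad(1\le i\le s).$$
The only common zero of these quadratic forms in $\mathbb F^m$ is $0$.

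List the vectors $z^je_l$ with $a+1\le j\le2a+1$ and $2\le l\le r$ in order of nondecreasing $j$. There are $(r-1)(a+1)\ge s$ of them. Let $w_1,\dots,w_s$ be the first $s$. Choose $\tau$ with lowest term $z^{a+1}$ and degree $\delta-(r-1)a-s\ge a+1$. The columns of $H$ are
$$h_x=x+\tau e_1+\sum_{i=1}^s\Phi_i(x)w_i\qquad(x\in X).$$

**Degree.** We claim that the functions $1,y_1,\dots,y_m,\Phi_1,\dots,\Phi_s$ are linearly independent on $X$. Restrict a linear relation to the affine space $y_1=1$, which lies in $X$. Since $q\ge3$, the relation is a polynomial identity there. Each $\Phi_i$ contains the square of a free variable that occurs in no other $\Phi_{i'}$, so the relation is a multiple of $y_1-1$. Evaluating at $e_2\in X$ shows that it is zero.

Consequently, the $\mathbb F$-span of the columns contains $\tau e_1$, every $w_i$, and all vectors of degree at most $a$. In particular, $H$ is left prime. Taking the highest-degree multiple of each $e_l$ in this list gives a diagonal matrix whose determinant has degree $\deg\tau+(r-1)a+s=\delta$. This is also the sum of the row degrees. So the code is non-catastrophic of degree $\delta$.

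**Distances.** Clearly $d_0=2$ and $d_a\ge3$. We check (C4) at $j=2a+1$.

In a dependence among three distinct columns $h_x,h_{x'},h_{x''}$, all three coefficients are nonzero. They sum to zero, as the coefficient of $z^{a+1}e_1$ shows. Hence $x''=\alpha x+(1-\alpha)x'$ with $\alpha\ne0,1$, and for every $i$,
$$0=\alpha\Phi_i(x)+(1-\alpha)\Phi_i(x')-\Phi_i(x'')=\alpha(1-\alpha)\Phi_i(x-x').$$
This forces $x=x'$, a contradiction.

In a congruence $h-h'\equiv cz^bh''$ we must have $b\le a$, since the columns are distinct modulo $z^{a+1}$. The first entry on the left has degree at most $a$. The first entry on the right has coefficient $c\neq0$ in degree $a+1+b\le2a+1$. This is again a contradiction, so $d_{2a+1}\ge4$.

**Optimality.** Since $f_a(a)<T^a$, Proposition 9 shows that every code with $d_0=2$ and $d_a\ge3$ has $d_{2a}=3$. Finally, $T\ge9$ and $n\ge36$, so
$$\binom n2(q-1)^2=\frac12\Big(1-\frac1T\Big)^2\Big(1-\frac1n\Big)q^{2m}>\frac{q^{2m}}3\ge q^{2m-1}\ge q^{r+\delta}.$$
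By Lemma 10, every such code has $d_j\le4$ for all $j$. Our code therefore has the stated profile and is optimal. ∎

## 6. What remains open

We have not determined the optimal profile for all parameters, and removing the parity condition from Theorem 1(b) would require solving a well-known open problem. Take $k=1$, $n=q^a$ and $\delta=a+1$, with $a\ge2$. By Lemma 4, the rows $G_0,\dots,G_a$ of an optimal code generate the first-order Reed–Muller code, up to monomial equivalence. The optimal value of $d_{a+1}-d_a$ is then exactly the covering radius of that code. For odd $a$ this radius is unknown in general; the value for $q=2$, $a=9$ was announced only in 2026 [10].

At high rates, Theorem 2 leaves open the lengths $N_{a-1}<n\le N_a/2$ for $r\ge2$. It also leaves open the later part of the profile when $\delta$ is too large for Lemma 10 to apply.

## References

1. Z. Abreu, J. Lieb, J. Rosenthal, *Binary convolutional codes with optimal column distances*, arXiv:2305.04693 (2023).
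2. G. D. Forney, Jr., *Minimal bases of rational vector spaces, with applications to multivariable linear systems*, SIAM J. Control 13 (1975).
3. H. Gluesing-Luerssen, J. Rosenthal, R. Smarandache, *Strongly-MDS convolutional codes*, IEEE Trans. Inform. Theory 52 (2006).
4. T. Helleseth, T. Kløve, J. Mykkeltveit, *On the covering radius of binary codes*, IEEE Trans. Inform. Theory 24 (1978).
5. R. Johannesson, K. Sh. Zigangirov, *Fundamentals of Convolutional Coding*, IEEE Press, 1999.
6. E. Leducq, *On the covering radius of first order generalized Reed–Muller codes*, arXiv:1102.2122 (2011).
7. J. Lieb, M. Schaller, *Construction and decoding of convolutional codes with optimal column distances*, arXiv:2601.20825 (2026).
8. O. S. Rothaus, *On "bent" functions*, J. Combin. Theory Ser. A 20 (1976).
9. I. Stanojević, V. Šenk, *Convolutional codes with optimum bidirectional distance profile*, arXiv:2210.15787 (2022).
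10. Q. Wang, Y. Lou, Z. Wang, *The covering radius of the Reed–Muller code RM(1,9) is 242*, arXiv:2610.17871 (2026).
11. A. D. Wyner, R. B. Ash, *Analysis of recurrent codes*, IEEE Trans. Inform. Theory 9 (1963).
12. Y. Zhu, Z. Chen, *Trellis codes with a good distance profile constructed from expander graphs*, arXiv:2602.08718 (2026).
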